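# Uniform trace formulae for pitchfork bifurcation cascades of arbitrary length and density

Claude

*Autonomous unpublished manuscript*

## Abstract

In systems with a mirror symmetry, a periodic orbit can undergo infinitely many pitchfork bifurcations. The uniform approximation of Kaidel and Brack describes one pair of them, provided it is isolated from the others. We remove this restriction for cascades whose Poincaré map is a smooth nonlinear map followed by a twist of arbitrary strength. A new normal form gives the transfer operator in terms of Legendre functions, to all orders in $\hbar$. It yields trace formulae for all repetitions, with error bounds that depend neither on the number of bifurcations nor on their spacing. The primitive term is a single sum whose coefficients are classical actions and stabilities. We also express this term, again to all orders, as an angular average of integrable trace formulae, which remains valid in the integrable limit. In dense cascades we find a collective effect: at rational values of a twist parameter, the orbits add up to finitely many shifted copies of the Gutzwiller amplitude of the central orbit.

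## 1. Introduction

The trace formulae of Gutzwiller [1] and of Berry and Tabor [2] require periodic orbits or tori that are well separated on the scale of $\hbar$. At a bifurcation they have to be replaced by a joint contribution of several orbits. Such contributions were derived from normal forms by Ozorio de Almeida and Hannay [3]. They were extended to global uniform approximations for codimension one in [4] and for codimension two in [5].

Each of these approximations involves a fixed, finite number of orbits, and so none of them covers a cascade. Cascades occur in the diamagnetic Kepler problem at the ionization threshold [6] and in Hénon-Heiles type potentials at the saddle energy [7]. Kaidel and Brack [8] obtained a uniform approximation for two successive pitchfork bifurcations and confirmed it numerically. They noted that it must fail further along the cascade, where the pairs cease to be isolated. They could sum over many bifurcations only in the separable case.

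The classical asymptotics of the Hénon-Heiles cascade were later derived in [9]. Koliesnik et al. [10] proposed an improved stationary-phase formula intended for dense sequences. It adds separate orbit contributions, each obtained from a truncated quartic expansion of the action. It comes without an error estimate, and was compared with quantum results away from the cascade.

Here we treat all orbits of a non-integrable cascade together and prove error bounds. We use the fact that the cascade is produced by a long stretch of motion during which the transverse action is conserved. The Poincaré map is then a regular map followed by a strong twist. This factorization is known from the classical theory of saddle-centre loops [11]. Its quantum counterpart underlies quantum defect theory [12]. We keep the twist exact and approximate only the regular factor. This requires its matrix elements in the oscillator basis, uniformly from the ground state up to quantum numbers of order $1/\hbar$.

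For a linear map these elements are known to be Legendre functions [13]. Mapping a nonlinear problem onto a solvable one is also a familiar idea, from the Airy, Bessel and forced-oscillator approximations of collision theory [14]. Our contributions are the proof that the Legendre form holds for nonlinear maps to all orders, the averaging formula of section 3, and the resulting trace formulae.

Section 2 states the results for the non-integrable case, and section 3 the formula that includes the integrable limit. Section 4 discusses examples and the dense regime. The proofs are given in appendices A to C.

## 2. Uniform approximation for a non-integrable cascade

### 2.1 The transfer operator

Consider a system with two degrees of freedom and an orbit A on a symmetry axis. Let $z=(q,p)$ be canonical coordinates on a surface of section, with A at $z=0$ and the mirror symmetry acting as $z\to-z$. We write $I(z)=(q^2+p^2)/2$. Its Weyl quantization $\hat I={\rm Op}(I)$ has eigenstates $|n\rangle$ and eigenvalues
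$$I_n=\hbar\nu,\qquad \nu=n+\tfrac12 .$$

We start from the standard representation of the oscillating level density by a transfer operator $T$ [15]:
$$\delta g(E)=\frac1\pi\,{\rm Im}\,\frac{\partial}{\partial E}\sum_{k\ge1}\frac{Z_k}{k},\qquad Z_k={\rm Tr}\,T^k. \tag{1}$$
The phase-space integral used in [4,8] is the leading-order form of these traces. Our theorems concern $Z_k$ for operators
$$T_{nm}=f_n\,U_{nm} \tag{2}$$
with the following two properties.

**(i) The twist.** The $f_n$ are arbitrary complex numbers with $|f_n|\le1$, and $f_n=0$ for $I_n>I_*$. They may depend on $E$ and $\hbar$ in any way. The small constant $I_*>0$ is independent of $\hbar$ and $f$. It selects the neighbourhood of A whose contribution is wanted.

**(ii) The regular factor.** We have $\|U\|\le1$. For $I_n,I_m\le I_*$, the elements $U_{nm}$ agree up to $O(\hbar^\infty)$ with those of the usual semiclassical operator [16]
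$${\rm Op}\big(\alpha\,e^{i\Phi/\hbar}\big),\qquad \alpha\sim\sum_{j\ge0}\hbar^j\alpha_j,\qquad \alpha_0=\sqrt{1+\tfrac14\det\Phi''}. \tag{3}$$
Here $\Phi$ and the $\alpha_j$ are smooth and even in $z$, and $\Phi$ is real. The amplitude is smoothly cut off outside a fixed neighbourhood of $0$.

The classical map belonging to (3) is
$$\kappa:\ z_{\rm in}=z-\tfrac12X\ \mapsto\ z_{\rm out}=z+\tfrac12X,\qquad X=(-\partial_p\Phi,\ \partial_q\Phi). \tag{4}$$
Constant phases and rotations are functions of $\hat I$, so inside a trace they can be moved into $f$. By the singular value decomposition we may therefore take $\Phi(0)=0$ and
$$d\kappa(0)=D(r_0),\qquad D(r)(q,p)=(e^{-r}q,\,e^rp),\qquad r_0\ge0 .$$
To each $r\ge0$ we attach the angle $\chi\in[0,\pi/2)$ with $\cos\chi=1/\cosh r$.

To see the cascade, let $f_n=e^{iS(I_n)/\hbar}$ times a smooth cutoff. This factor rotates the circle $I(z)=I$ by the angle $S'(I)$. The stability matrix of A then has the trace
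$${\rm Tr}\,M_A=2\cosh r_0\cos\theta,\qquad\theta=S'(0). \tag{5}$$
A pair of pitchfork bifurcations occurs at $\theta=2\pi j\pm\chi_0$ for each integer $j$. There are infinitely many pairs if $\theta(E)$ diverges.

Their density is measured by
$$\tau=\hbar S''(0).$$
For a strong, locally quadratic twist, a satellite orbit has gained the action difference $2\pi^2\hbar/|\tau|$ by the time the next pair is reached. The pairs are thus isolated for $|\tau|\ll1$. No condition on $\tau$ is imposed below.

### 2.2 Closed form for all repetitions

Let $\hat D(r)=\exp(ir\,{\rm Op}(qp)/\hbar)$. Its matrix elements $u_{nm}(r)$ vanish for odd $n-m$. For even $n-m$ they are [13]
$$u_{nm}(r)=\sqrt{\frac{m!}{n!}\cos\chi}\;P^{(n-m)/2}_{(n+m)/2}(\cos\chi), \tag{6}$$
with the sign convention $P_1^1(\cos\chi)=-\sin\chi$.

**Theorem 1.** *Let $r_0>0$ and let $I_*$ be sufficiently small. There are smooth real functions $\sigma,r$ and smooth functions $a_j,b_j$ of two variables, all independent of $\hbar$, such that for every $N$*
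$$U_{nm}=e^{i\sigma/\hbar}\sum_{j<N}\hbar^j\Big[a_j\,u_{nm}(r)-i\hbar\,b_j\,u'_{nm}(r)\Big]+O(\hbar^N) \tag{7}$$
*uniformly for $I_n,I_m\le I_*$. The functions $\sigma,r,a_j,b_j$ are evaluated at $(I_n,I_m)$.*

*Let $U^{(N)}_{nm}$ denote the explicit part of (7). Then for $N\ge2$ and $k\le\hbar^{1-N}$,*
$$Z_k=\sum_{n_1,\dots,n_k}f_{n_1}U^{(N)}_{n_1n_2}\cdots f_{n_k}U^{(N)}_{n_kn_1}+O\big(k\,\hbar^{N-3/2}\big). \tag{8}$$
*The constant in the error term is independent of $k$ and $f$.*

The functions $\sigma,r,a_0,b_0$ are obtained from the classical map $\kappa$ alone, through eqs. (A.5) and (A.8). The estimates are uniform in the energy on compact intervals where $\Phi$ and $\alpha$ are smooth and $r_0>0$.

Formula (8) contains all orbits that close after $k$ rounds within the selected region, together with all their bifurcations. Since $N$ is arbitrary, $k$ may grow like any power of $1/\hbar$.

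### 2.3 The primitive term

For $k=1$ the coefficients have a simple meaning. Call a point *elastic* if $\kappa$ preserves its action $I$. For $r_0>0$, each small circle $I(z)=I$ carries exactly two mirror pairs of elastic points, which we label by $\pm$.

Let $\vartheta_\pm(I)$ be the angle through which $\kappa$ turns these points. Let $K_\pm(I)$ be the derivative there of the final action with respect to the initial polar angle. We have $\vartheta_\pm(0)=\pm\chi_0$ and $K_\pm=\pm4I\sinh r_0+O(I^2)$. Define
$$G_\pm(I)=\int_0^I\vartheta_\pm\,dI,\qquad \chi(I)=\frac{G_+-G_-}{2I},\qquad B_\pm(I)=\sqrt{\frac{4I\sin\chi(I)}{|K_\pm(I)|}} .$$

**Theorem 2.** *For $r_0>0$, and uniformly in $f$,*
$$Z_1=\sum_nf_n\,e^{i(G_++G_-)/2\hbar}\left[\frac{B_++B_-}{2}P_n(\cos\chi)-i\,\frac{B_+-B_-}{2n+1}P_n^1(\cos\chi)\right]+O(\hbar^{1/2}), \tag{9}$$
*where $G_\pm$, $B_\pm$ and $\chi$ are evaluated at $I_n$.*

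An isolated orbit contributes a term of order one to $Z_1$, so the error in (9) is smaller than a single such term. It carries over to $\delta g$ with a factor $(1+t_{\max})/\hbar$, where $t_{\max}=\max_n\hbar|\partial_Ef_n|$ is the longest delay time (see appendix C).

Let us check the limit of isolated orbits for a fixed smooth $S$. The satellites are the elastic points with $S'+G_\pm'=2\pi j$. Appendix C shows that they satisfy the exact relation
$${\rm Tr}\,M_\pm-2=K_\pm\,(S''+G_\pm''). \tag{10}$$
It also shows that for fixed $I_n>0$ the coefficient of $f_n$ in (9) is asymptotic to
$$\sum_\pm\sqrt{\frac{2\hbar}{\pi|K_\pm|}}\;e^{iG_\pm/\hbar\,\mp\,i\pi/4}. \tag{11}$$
Poisson summation and stationary phase then give each satellite pair the action $S+G_\pm-2\pi jI$ and the amplitude $2/\sqrt{|{\rm Tr}\,M_\pm-2|}$. This is the Gutzwiller amplitude of the full nonlinear map, including the degeneracy factor two.

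The central orbit comes from the lower end of the sum. There the generating function of the Legendre polynomials gives, for ${\rm Im}\,\theta>0$,
$$\mathcal D(\theta)\equiv\sum_{n\ge0}u_{nn}(r_0)\,e^{i\nu\theta}=\frac1{\sqrt{2\cosh r_0\cos\theta-2}} . \tag{12}$$
By (5), its boundary value is the Gutzwiller amplitude of A. The series fixes the branch of the square root.

## 3. Uniform approximation including the integrable limit

As $r_0\to0$, the two bifurcations of each pair merge, and the constants in section 2 need not stay bounded. The following representation has no such restriction.

Put $F(J,\phi)=\Phi(\sqrt{2J}\cos\phi,\sqrt{2J}\sin\phi)$, and denote partial derivatives by subscripts. For each fixed $\phi$, define $G(I,\phi)$ and $A_0(I,\phi)$ parametrically by
$$I=J\big(1+\tfrac14F_J^2\big),\qquad\vartheta=2\arctan\tfrac12F_J,\qquad G=F+\vartheta I-JF_J,\qquad A_0=\frac{\alpha_0}{\sqrt{\partial I/\partial J}} . \tag{13}$$
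Differentiation gives $G_I=\vartheta$ and $G_\phi=F_\phi$.

**Theorem 3.** *Let $I_*$ be sufficiently small. There are smooth functions $A_j(I,\phi)$, with $A_0$ as in (13), such that for every $N$*
$$U_{nn}=\int_0^{2\pi}\frac{d\phi}{2\pi}\,A^{(N)}(I_n,\phi)\,e^{iG(I_n,\phi)/\hbar}+O(\hbar^N),\qquad A^{(N)}=\sum_{j<N}\hbar^jA_j, \tag{14}$$
*uniformly for $I_n\le I_*$. Hence, uniformly in $f$,*
$$Z_1=\int_0^{2\pi}\frac{d\phi}{2\pi}\sum_nf_n\,A^{(N)}(I_n,\phi)\,e^{iG(I_n,\phi)/\hbar}+O(\hbar^{N-1}). \tag{15}$$
*No condition on $\Phi''(0)$ is needed. The estimates are uniform in compact smooth families of $\Phi$ and $\alpha$.*

For fixed $\phi$, the sum in (15) is the trace of an integrable transfer operator, in which tori bifurcate from a central orbit. The non-integrable cascade is thus an angular average of integrable ones. Angular averages also occur in the perturbative theory of broken tori [17], but (15) does not require a weak perturbation. It also allows any number of elastic points, so it includes secondary isochronous bifurcations of the satellites.

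If $\Phi$ and $\alpha$ are rotationally symmetric, the average is trivial. Then (15) is a sum over quantized transverse actions, as in the separable theory of [8].

The normal form of [8] for one pair follows from three further approximations:

- keep only the $j$-th term of the Poisson sum over $n$;
- expand $S$ to second order;
- replace $G$ by its leading term $\chi_0I\sin2\phi$ for small $I$ and $r_0$.

With $\phi'=\phi-\pi/4$ the phase becomes
$$S(0)-(\epsilon_1\cos^2\phi'+\epsilon_2\sin^2\phi')I+\tfrac12S''(0)I^2,\qquad\epsilon_{1,2}=2\pi j-\theta\mp\chi_0 ,$$
which is the phase used there.

## 4. Applications

### 4.1 Channels, thresholds and saddles

Take $H=(p_x^2+p_y^2)/2+V(x,y)$ with $V$ smooth and even in $x$. Suppose that
$$V=\tfrac12\omega^2x^2+v(y)\qquad\text{for }y>-1 .$$
For $y<-1$ the potential may be non-separable. We only require that the axial orbit crosses $y=0$ and is reflected at a simple turning point on the side $y<0$.

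With the section at $y=0$, the scattering form of the transfer operator [15] has the structure (2). The operator $U$ describes the excursion to $y<0$. The number $f_n$ is the exact reflection amplitude of $v$ at the energy $E-\omega I_n$, multiplied by the cutoff. The potential $v$ may contain barriers or arbitrarily long stretches without affecting our error bounds.

As an example, let $v<0$, with $v=-1/y$ for large $y$. This is a planar model of the threshold cascade of [6]. For $E<0$, the reflection phase is the usual Coulomb phase $S/\hbar$ [12], with
$$S(I)=\frac{2\pi}{\sqrt{2(\omega I-E)}}+(\text{terms smooth at threshold}). \tag{16}$$
Thus $\theta\simeq-2\pi\omega(-2E)^{-3/2}$ diverges, and $\tau\simeq6\pi\omega^2\hbar\,(-2E)^{-5/2}$. Only finitely many pairs are isolated, since all those with $|E|\lesssim\hbar^{2/5}$ have $\tau\gtrsim1$. Formulae (8) and (9) cover all of them.

At a general smooth saddle, the factorization comes from the local normal form [11,18]. We do not estimate the remainder of that normal form here. Its classical consequences can be compared with published numbers in two cases.

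*Hénon-Heiles potential.* At the saddle energy, $S''\simeq\omega/I$ with $\omega=\sqrt3$. Hence (10) gives ${\rm Tr}\,M_\pm-2\to\pm4\sqrt3\sinh r_0$ as $I\to0$. The value $2\cosh r_0=2.68044$ from [9] yields $\pm6.182$, which is the "fan" constant found there.

*Double well of [8].* The transverse equation along the separatrix is $\ddot x+(1-\frac12{\rm sech}^2t)\,x=0$. The Pöschl-Teller reflection formula gives $\sinh r_0=\cosh(\pi/2)/\sinh\pi$. Since the period grows like $-\ln(1-e)$, with $e$ the scaled energy, the two values of $1-e$ in a pair have the asymptotic ratio $\exp(2\chi_0)=1.534$. The first two bifurcation energies in [8] give $0.08768/0.05728=1.531$.

### 4.2 Revival of the Gutzwiller amplitude in a dense cascade

We weight the orbits by $e^{-\eta I/\hbar}$ with $0<\eta\le1$. This window contains about $|\tau|/2\pi\eta$ satellite pairs of each type.

**Proposition.** *Let $r_0>0$ and $\tau=2\pi l'/l$ with integers $l'$ and $l\ge1$. Suppose that for $I_n\le I_*$*
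$$f_n=\exp\big[i(\theta\nu+\tfrac12\tau\nu^2+\varepsilon_n)-\eta\nu\big],$$
*with real $\theta$ and $\varepsilon_n$, and $|\varepsilon_n|\le\lambda\nu^3$. Then*
$$Z_1=\sum_{s=0}^{2l-1}c_s\,\mathcal D\Big(\theta+\frac{\pi s}l+i\eta\Big)+O\big(\hbar\eta^{-5/2}+\lambda\eta^{-7/2}\big),\qquad c_s=\frac1{2l}\sum_{n=0}^{2l-1}e^{i\tau\nu^2/2-i\pi s\nu/l}. \tag{17}$$

*Proof.* Appendix C shows that $|u_{nn}(r_0)|\le C\nu^{-1/2}$ and $|U_{nn}-u_{nn}(r_0)|\le C\hbar\nu^{3/2}$. Replacing $U_{nn}$ by $u_{nn}(r_0)$ and dropping $\varepsilon_n$ therefore costs at most
$$C\sum_n(\hbar\nu^{3/2}+\lambda\nu^{5/2})\,e^{-\eta\nu},$$
which is the stated error. Extending the sum to all $n$ costs no more, because $\nu^{-1/2}\le\hbar\nu^{3/2}/I_*$ for $I_n>I_*$.

The sequence $e^{i\tau\nu^2/2}$ has period $2l$ in $n$, so it equals $\sum_sc_se^{i\pi s\nu/l}$. Now apply (12). ∎

The last step is the mechanism of fractional wave-packet revivals and of the Talbot effect [19]. Here it acts on the periodic orbit sum. For $\tau=2\pi$ we have $e^{i\tau\nu^2/2}=e^{i\pi/4}$ for all $n$. The whole cluster then contributes like the central orbit alone, and its Gutzwiller singularities reappear, rounded only by $\eta$.

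In the example (16) this happens at $-2E_1=(3\omega^2\hbar)^{2/5}$. For $|E-E_1|\le\hbar\omega$, the angle $\theta$ runs through more than a full period. Both $\tau-2\pi$ and $\hbar^2S'''$ are $O(\hbar^{3/5})$ there, so we may take $\lambda=O(\hbar^{3/5})$.

Choose $\eta=\hbar^{1/6}$. The error in (17) then tends to zero, and up to a phase
$$Z_1=\mathcal D(\theta+i\eta)+o(1).$$
At $\theta=\pm\chi_0$ (mod $2\pi$) this has peaks of height $(2\sinh r_0)^{-1/2}\hbar^{-1/12}$. The Fresnel integral of any single pair is bounded at fixed $\tau$. These peaks therefore cannot be obtained from any fixed number of pairs.

## 5. Summary and outlook

We have obtained uniform trace formulae for pitchfork cascades with errors independent of the twist that generates them. They need neither isolated pairs nor a truncation of the nonlinear map. For $r_0>0$ they cover all repetitions to all orders in $\hbar$. For the primitive term they also cover the transition to integrability.

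The theorems are statements about the transfer operator (2). The passage from the Schrödinger equation to (1) is the usual one of periodic orbit theory, and we have not re-examined it. The formulae are local around A and do not include the low-energy SU(2) limit treated in [8]. No numerical comparison with quantum spectra has been made. Cascades with axial symmetry, as in the three-dimensional diamagnetic Kepler problem, would be a natural next case.

## Appendix A. Derivation of the closed form

Besides the stationary and non-stationary phase theorems with parameters [20], we use three facts.

**(a) Even functions** [21]. A smooth even function of one variable is a smooth function of its square. A smooth even function of $z$ is a smooth function of $\xi(z)=(q^2,qp,p^2)$. Both statements hold with parameters.

**(b) Malgrange division** [20]. Let $C(w,x)$ be smooth, with $C(w,x_0)=w^2$. Near $(0,x_0)$, every smooth function can be written as $\Lambda(w,x)\,C+\beta_0(x)+\beta_1(x)w$ with smooth $\Lambda,\beta_0,\beta_1$. These can be taken real if the data are real.

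**(c) Localization.** We have $\langle n|{\rm Op}(v)|m\rangle=\int vW_{nm}\,d^2z$. The Wigner function $W_{nm}$ has $L^2$ norm $(2\pi\hbar)^{-1/2}$ and satisfies
$$\big(I(z)-\tfrac18\hbar^2\Delta\big)W_{nm}=\tfrac12(I_n+I_m)\,W_{nm}.$$
For $I_n,I_m\le I_*$, the region $I(z)\ge2I_*$ is classically forbidden for this Schrödinger equation. By Agmon's estimate [22], $W_{nm}$ is $O(\hbar^\infty)$ there in every polynomially weighted $L^2$ norm. So if $v$ is polynomially bounded in $z$ and $1/\hbar$, and is $O(\hbar^N)$ for $I(z)\le2I_*$, its matrix elements are $O(\hbar^{N-1/2})$.

### A.1 Linear maps

Let $R(\theta)$ be the counterclockwise rotation, which is quantized by $e^{i\theta\hat I/\hbar}$. For $\gamma=(\theta,\theta',r)$ near $\gamma_0=(0,0,r_0)$, put
$$M=R(\theta)D(r)R(\theta'),\qquad\hat M=e^{i\theta\hat I/\hbar}\hat D(r)\,e^{i\theta'\hat I/\hbar}.$$
The Weyl symbol of $\hat M$ is exactly $\mu(\gamma)e^{i\Psi(z,\gamma)/\hbar}$, where $\mu=2/\sqrt{2+{\rm Tr}M}$ [16]. Here $\Psi=L(\gamma)\cdot\xi(z)$ is the quadratic form that generates $M$ through (4).

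Differentiating $\hat M$ with respect to $\gamma$ inserts the generators $\hat I$ and ${\rm Op}(qp)$. Comparing leading symbols shows that $\partial_\gamma\Psi$ consists of their values along the trajectory. Writing $R(\theta')z_{\rm in}=(q_1,p_1)$, we get
$$\partial_\gamma\Psi=(I,I',w),\qquad I=\tfrac12(e^{-2r}q_1^2+e^{2r}p_1^2),\quad I'=\tfrac12(q_1^2+p_1^2),\quad w=q_1p_1 . \tag{A.1}$$
Thus $I$ and $I'$ are the final and initial actions. We write $\mathbf I=(I,I')$ and $Y=(\mathbf I,w)$.

For $r\neq0$ the three quadratic forms in (A.1) are linearly independent, so $L$ is a local diffeomorphism. Solving for $q_1^2$ and $p_1^2$ gives the identity
$$w^2=Q(\mathbf I,r)\equiv\frac{2II'\cosh2r-I^2-I'^2}{\sinh^22r}. \tag{A.2}$$

### A.2 The normal form

For a smooth real function $H(Y)$ with $\nabla H(0)=\gamma_0$, define the stationary value
$$\Phi_H(z)=\mathop{\rm stat}_{\gamma,Y}\big[H(Y)-\gamma\cdot Y+\Psi(z,\gamma)\big]. \tag{A.3}$$
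The stationarity conditions are $\gamma=\nabla H(Y)$ and $Y=\partial_\gamma\Psi$. At $z=0$ their solution $(\gamma_0,0)$ is nondegenerate, so $\Phi_H$ is smooth and even near $0$.

*First step: $\Phi=\Phi_H$ for some $H$.* By (a), $\Phi=\tilde\Phi(\xi(z))$, with $\nabla\tilde\Phi(0)=L(\gamma_0)$. For all small $\xi\in\mathbb R^3$ set
$$\gamma(\xi)=L^{-1}(\nabla\tilde\Phi(\xi)),\qquad Y(\xi)=dL(\gamma(\xi))^{T}\xi .$$
The map $\xi\mapsto Y$ is a local diffeomorphism. Define $H(Y)=\tilde\Phi(\xi)-L(\gamma)\cdot\xi+\gamma\cdot Y$. Then $dH=\gamma\cdot dY$. Hence for $\xi=\xi(z)$ the point $(\gamma,Y)$ is stationary in (A.3), and the stationary value is $\Phi(z)$.

*Second step: $H$ can be chosen linear in $w$.* We use Moser's deformation method [23]. Write
$$H=\sigma_1(\mathbf I)+\rho_1(\mathbf I)\,w+h(\mathbf I,w),\qquad h=O(w^2).$$
For $s\in[0,1]$ and $\rho$ near $r_0$, put
$$C(w;\mathbf I,\rho,s)=w^2-Q(\mathbf I,\ \rho+s\,\partial_wh).$$
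At $\mathbf I=0$ this equals $w^2$. By (b) and a partition of unity in $s$,
$$h=\Lambda\,C+\beta_0(\mathbf I,\rho,s)+\beta_1(\mathbf I,\rho,s)\,w . \tag{A.4}$$
Since $h=O(w^2)$, both $\beta_0$ and $\beta_1$ vanish at $\mathbf I=0$.

Now solve
$$\partial_s\rho_s=-\beta_1(\mathbf I,\rho_s,s),\qquad\partial_s\sigma_s=-\beta_0(\mathbf I,\rho_s,s)$$
backwards from $s=1$. For $\mathbf I=0$ the solution is constant. It therefore exists on all of $[0,1]$ for small $\mathbf I$, and is smooth in $\mathbf I$.

The functions $H_s=\sigma_s+\rho_sw+sh$ satisfy, by (A.4),
$$\partial_sH_s=\Lambda\,\big[w^2-Q(\mathbf I,\partial_wH_s)\big].$$
The right side vanishes to second order at $Y=0$, so $\nabla H_s(0)=\gamma_0$ for all $s$. It also vanishes at the stationary point of (A.3), because there $r=\partial_wH_s$ and (A.2) holds. The derivative $\partial_s\Phi_{H_s}$ equals $\partial_sH_s$ at that point. Hence $\Phi_{H_s}$ is independent of $s$.

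Let $\sigma(\mathbf I)$ and $r(\mathbf I)$ be the values of $\sigma_s$ and $\rho_s$ at $s=0$. Stationarity in $w$ now simply sets $r=r(\mathbf I)$. With $\boldsymbol\theta=(\theta,\theta')$ we obtain the normal form
$$\Phi(z)=\mathop{\rm stat}_{\boldsymbol\theta,\mathbf I}\ \Pi,\qquad\Pi=\sigma(\mathbf I)-\boldsymbol\theta\cdot\mathbf I+\Psi(z,\boldsymbol\theta,r(\mathbf I)), \tag{A.5}$$
where $\sigma(0)=0$, $\nabla\sigma(0)=0$ and $r(0)=r_0$. This is an identity between smooth functions on a fixed neighbourhood. No series has been truncated.

### A.3 Quantization of the normal form

Let $a,b$ be smooth and supported in $|\mathbf I|\le\delta$. Set
$$X_{nm}(\mathbf I)=e^{i\sigma(\mathbf I)/\hbar}\big[a(\mathbf I)\,u_{nm}(r(\mathbf I))-i\hbar\,b(\mathbf I)\,u'_{nm}(r(\mathbf I))\big].$$
Fourier inversion gives
$$X_{nm}(I_n,I_m)=\int\frac{d^2\theta}{(2\pi\hbar)^2}\,e^{i(\theta I_n+\theta'I_m)/\hbar}\int d^2I\;e^{-i\boldsymbol\theta\cdot\mathbf I/\hbar}X_{nm}(\mathbf I). \tag{A.6}$$
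Fix a smooth cutoff $\zeta(\boldsymbol\theta)$ of small support, equal to one near $0$. We claim that inserting $\zeta$ changes (A.6) by $O(\hbar^\infty)$, if $\delta$ and $I_*$ are small.

To prove this, let $\hat w={\rm Op}(qp)$. The spectral theorem gives $u_{nm}(r)=\int e^{irw/\hbar}\,d\varrho_{nm}(w)$, with a measure of total variation at most one. Expressing $\hat w$ by ladder operators gives
$$\|\hat w^j|m\rangle\|\le(I_m+2j\hbar)^j .$$
Take $j=\lfloor I_*/2\hbar\rfloor$, so that the right side is at most $(2I_*)^j$. By Chebyshev's inequality, every fixed moment of $|\varrho_{nm}|$ over $|w|>3I_*$ is $O((2/3)^j)=O(\hbar^\infty)$. This part of $X_{nm}$ is negligible together with all its derivatives.

For $|w|\le3I_*$, the phase of the $\mathbf I$ integral has the gradient $\nabla\sigma+w\nabla r-\boldsymbol\theta$. On the support of $1-\zeta$, its modulus is at least $c(1+|\boldsymbol\theta|)$ for small $\delta$ and $I_*$. Repeated integration by parts proves the claim.

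Since $e^{i(\theta I_n+\theta'I_m)/\hbar}u_{nm}(r)=\langle n|\hat M|m\rangle$, we conclude that $X_{nm}(I_n,I_m)=\langle n|{\rm Op}(v_{a,b})|m\rangle+O(\hbar^\infty)$, where
$$v_{a,b}(z)=\int\frac{d^2\theta\,d^2I}{(2\pi\hbar)^2}\,\zeta\,e^{i(\sigma-\boldsymbol\theta\cdot\mathbf I)/\hbar}\Big[(a-i\hbar b\,\partial_r)\,\mu\,e^{i\Psi/\hbar}\Big]_{r=r(\mathbf I)} .$$
This symbol is polynomially bounded, so by (c) only small $z$ matters.

The phase of the integral is $\Pi$. At $z=0$ its only stationary point is $\boldsymbol\theta=\mathbf I=0$, and the Hessian $\Pi''$ there has determinant one and signature zero. On a fixed disc $|z|\le2\epsilon$, stationary phase and (A.5) therefore give
$$v_{a,b}\sim e^{i\Phi/\hbar}\left[\frac{\mu\,(a+bw)}{\sqrt{|\det\Pi''|}}+\hbar v_1+\hbar^2v_2+\dots\right]. \tag{A.7}$$
The leading term is evaluated at the stationary point, with $w=\partial_r\Psi$. All coefficients are smooth and even in $z$.

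### A.4 The amplitudes and the error bound

The stationary values $Y(z)=(\mathbf I(z),w(z))$ are even in $z$, and their quadratic parts are linearly independent. By (a), $Y(z)$ is the image of $\xi(z)$ under a local diffeomorphism. So for small $\epsilon$, every smooth even function $c(z)$ on the disc is a smooth function of $Y(z)$.

Split that function into its even and odd parts in $w$, and use (a) again:
$$c=c_e(\mathbf I,w^2)+w\,c_o(\mathbf I,w^2).$$
Inserting $w^2=Q(\mathbf I,r(\mathbf I))$ shows that $c=a(\mathbf I)+b(\mathbf I)w$, with smooth $a$ and $b$. These may be cut off to $|\mathbf I|\le\delta$. The disc does not depend on $c$.

In particular, we can solve
$$a_0(\mathbf I)+b_0(\mathbf I)\,w=\frac{\alpha_0}{\mu}\sqrt{|\det\Pi''|} . \tag{A.8}$$
At each higher order, the difference between $\alpha_j$ and the terms already produced in (A.7) is smooth and even. It determines $a_j$ and $b_j$ in the same way.

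After $N+1$ steps the symbols agree up to $O(\hbar^{N+1})$ for $|z|\le\epsilon$. Choose $I_*\le\epsilon^2/4$ and apply (c). The last term of the expansion is $O(\hbar^N)$, because $|u_{nm}|\le1$ and $\hbar|u'_{nm}|\le\|\hat w|m\rangle\|\le C$. This proves (7).

Finally, let $\tilde T_{nm}=f_nU^{(N)}_{nm}$. We regard $T$ and $\tilde T$ as matrices on the states with $I_n\le I_*$, whose number is $O(1/\hbar)$. By (7), $T-\tilde T$ has Hilbert-Schmidt norm $O(\hbar^{N-1})$, and hence trace norm $O(\hbar^{N-3/2})$. Since $\|T\|\le1$, telescoping gives
$$|{\rm Tr}\,T^k-{\rm Tr}\,\tilde T^k|\le Ck\,\hbar^{N-3/2}\,(1+C\hbar^{N-1})^{k-1}.$$
This proves (8). All constructions above admit smooth parameters locally, which gives the stated uniformity in $E$. ∎

## Appendix B. Derivation of the angular average

For fixed $\phi$, the function $\rho\mapsto\Phi(\rho\cos\phi,\rho\sin\phi)$ is even. By (a), $F(J,\phi)$ is smooth at $J=0$ and extends smoothly to small negative $J$. The same holds for $\alpha(J,\phi)$.

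At $J=0$ we have $\partial I/\partial J\ge1$ in (13). By (c), we may cut $\alpha$ off to a range $|J|<J_0$ on which $\partial I/\partial J>0$.

The Wigner function $W_{nn}$ is rotationally symmetric. Integration in polar coordinates thus gives the exact identity
$$\langle n|{\rm Op}(\alpha e^{i\Phi/\hbar})|n\rangle=\int_0^{2\pi}\frac{d\phi}{2\pi}\,\langle n|{\rm Op}(v_\phi)|n\rangle,\qquad v_\phi(z)=\alpha(I(z),\phi)\,e^{iF(I(z),\phi)/\hbar}. \tag{B.1}$$
Each $v_\phi$ is a smooth radial symbol. It remains to write ${\rm Op}(v_\phi)$ as a function of $\hat I$. We suppress the parameter $\phi$.

Let $A(I)$ be smooth, with compact support in the image of $|J|<J_0$. Then
$$A(\hat I)\,e^{iG(\hat I)/\hbar}=\int\frac{d\theta\,dI}{2\pi\hbar}\,A(I)\,e^{i(G(I)-\theta I)/\hbar}\,e^{i\theta\hat I/\hbar}.$$
On the support of $A$, the values $G'=\vartheta$ lie in a compact part of $(-\pi,\pi)$. Insert a cutoff $\zeta(\theta)$ that is supported in $(-\pi,\pi)$ and equals one near these values. By integration by parts in $I$, the error is $O(\hbar^\infty)$ in operator norm.

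The Weyl symbol of $e^{i\theta\hat I/\hbar}$ is $e^{2iJ\tan(\theta/2)/\hbar}/\cos(\theta/2)$, where $J=I(z)$. The symbol of the truncated operator is therefore
$$\int\frac{d\theta\,dI}{2\pi\hbar}\,\frac{\zeta(\theta)A(I)}{\cos(\theta/2)}\exp\frac i\hbar\Big[G(I)-\theta I+2J\tan\frac\theta2\Big]. \tag{B.2}$$

The stationarity conditions are $\theta=G'(I)$ and $J=I\cos^2(\theta/2)$. They are the relations (13). So the stationary point is unique, and the stationary value is $F(J)$. The Hessian determinant is
$$IG''\tan\frac\theta2-1=-\frac{dJ/dI}{\cos^2(\theta/2)}<0 .$$
The point is thus nondegenerate with signature zero, also at $J=0$. Consequently (B.2) has the expansion
$$e^{iF(J)/\hbar}\Big[A(I(J))\sqrt{dI/dJ}+\hbar(\dots)+\dots\Big].$$
Its coefficients are differential operators applied to $A$. For large $J$ the $\theta$ derivative of the phase grows like $J$, so the remainders also decay rapidly in $J$.

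Matching this expansion to $v_\phi$ gives $A_0$ as in (13). It then gives each $A_j$ in turn, with no growth of the support. By (c), and after carrying one extra order as in appendix A,
$$\langle n|{\rm Op}(v_\phi)|n\rangle=A^{(N)}(I_n,\phi)\,e^{iG(I_n,\phi)/\hbar}+O(\hbar^N).$$
All steps are uniform in $\phi$ and in other parameters ranging over compact sets. Insertion into (B.1) proves (14). Summing over the $O(1/\hbar)$ values of $n$ proves (15). ∎

## Appendix C. The coefficients in terms of classical quantities

### C.1 Elastic points

From (4) we get $z\cdot X=-F_\phi$ and $|X|^2=2JF_J^2+F_\phi^2/2J$. With $I$ as in (13), the final and initial actions are
$$I_{\rm out,\,in}=I+\frac{F_\phi^2}{16J}\mp\frac{F_\phi}2 . \tag{C.1}$$
The elastic points are thus given by $F_\phi=G_\phi=0$. There both actions equal $I$. Moreover $X=F_J\,(-p,q)$, so the point is turned by the angle $\vartheta=G_I$.

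The quadratic part of $\Phi$ is $2\tanh(r_0/2)\,qp$, and $\tanh(r_0/2)=\tan(\chi_0/2)$. Hence the smooth function $G/I$ satisfies
$$G/I=2\arctan\big[\tan(\chi_0/2)\sin2\phi\big]+O(I).$$
For $r_0>0$ and small $I$, it has exactly one maximum and one minimum modulo $\pi$, both nondegenerate. The extremal values of $G$ vanish at $I=0$ and have the derivatives $\vartheta_\pm$. They are therefore the functions $G_\pm$ of section 2.3.

At an elastic point, (C.1) gives
$$dI_{\rm out}\wedge dI_{\rm in}=dI\wedge dG_\phi=G_{\phi\phi}\,\frac{\partial I}{\partial J}\,dJ\wedge d\phi .$$
By the definition of $K$, the left side equals $-K\,dI_{\rm in}\wedge d\phi_{\rm in}$. The map $z\mapsto z_{\rm in}$ has the Jacobian $\alpha_0^2$. It follows that
$$G_{\phi\phi}=-K\,A_0^2 . \tag{C.2}$$
Stationary phase in (14), with its four critical points, now gives (11).

To obtain (10), measure the polar angle from the curve of initial elastic points. In the resulting action-angle coordinates, $\kappa$ maps $(I,0)$ to $(I,G_\pm'(I))$. This fixes the first column of $d\kappa$. The definition of $K_\pm$ and area preservation fix the second. Including the twist,
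$$M_\pm=\begin{pmatrix}1&0\\S''&1\end{pmatrix}\begin{pmatrix}1&K_\pm\\G_\pm''&1+K_\pm G_\pm''\end{pmatrix},$$
and the trace is (10).

### C.2 Proof of Theorem 2

For $\chi$ in compact subsets of $(0,\pi)$, Laplace's formula [24] reads
$$P_n(\cos\chi)=\sqrt{\frac2{\pi\nu\sin\chi}}\,\cos\Big(\nu\chi-\frac\pi4\Big)+O(\nu^{-3/2}).$$
We also have $P_n^1=dP_n(\cos\chi)/d\chi=n(\cos\chi\,P_n-P_{n-1})/\sin\chi$. Hence $P_n^1/\nu$ obeys the same formula with $\cos$ replaced by $-\sin$. Using $d\chi/dr=\cos\chi$, we get
$$u_{nn}=O(\nu^{-1/2}),\qquad u'_{nn}=\cos^{3/2}\!\chi\;P_n^1+O(\nu^{-1/2})=O(\nu^{1/2}). \tag{C.3}$$

Fix $I\in(0,I_*]$ and let $n\to\infty$ with $\hbar=I/\nu$. Let $\chi$ be the angle belonging to $r(I,I)$. Then (7) becomes
$$U_{nn}=\sum_\pm\frac{a_0\pm b_0I\cos\chi}{\sqrt{2\pi\nu\tan\chi}}\;e^{i\nu(\sigma/I\pm\chi)\mp i\pi/4}+O(\nu^{-3/2}).$$
This must agree with (11). After multiplication by $\sqrt\nu$, both are sums of two exponentials in $\nu$, with frequencies in $(-\pi,\pi)$ for small $I_*$. Two such sums can differ by $o(1)$ only if their frequencies and coefficients coincide, as one sees by taking Cesàro means. Thus on the diagonal
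$$\sigma\pm I\chi=G_\pm,\qquad\sqrt{\cos\chi}\,(a_0\pm b_0I\cos\chi)=B_\pm .$$

With these values, the term $j=0$ of (7) is the coefficient of $f_n$ in (9), up to $O(\hbar\nu^{-1/2})$. By (C.3) and $\hbar\nu\le I_*$, the term $j=1$ and the remainder for $N=2$ are also $O(\hbar\nu^{-1/2})$. Summing over $\nu\le I_*/\hbar$ gives $O(\hbar^{1/2})$. ∎

Two estimates used in the text follow. First, we have $G_++G_-=O(I^2)$, $\chi-\chi_0=O(I)$ and $B_\pm=\sqrt{\cos\chi_0}+O(I)$. With (C.3) this gives $|U_{nn}-u_{nn}(r_0)|\le C\hbar\nu^{3/2}$.

Second, suppose that assumption (ii) may be differentiated in $E$. Applying $\hbar\partial_E$ to the terms of (7) produces only bounded multiples of $u_{nn}$, $\hbar u'_{nn}$ and $\hbar^2u''_{nn}$. These are all $O(\nu^{-1/2})$, the last by Legendre's equation. The remainder is of arbitrarily high order in $\hbar$, and its second $E$ derivative is bounded by a fixed power of $1/\hbar$. Its first derivative is therefore negligible by interpolation. Hence the error in $\partial_EZ_1$ is $O(\hbar^{1/2})\,(1+t_{\max})/\hbar$.
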